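# The isomorphism problem for relation extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two finite-dimensional algebras of global dimension at most two have isomorphic relation extensions. We deduce that the reflection theorem of Assem, Brüstle and Schiffler, proved for two tilted algebras of tree type, holds for any two such algebras provided that one of them has $HH^1=0$. It also holds for any two piecewise hereditary ones. For quasi-tilted algebras, two reflections always suffice, and this bound is optimal.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Throughout, $C$ and $C'$ are basic connected finite-dimensional $k$-algebras of global dimension at most two. Their quivers may have oriented cycles. The *relation extension* of $C$ is
$$\widetilde C=C\ltimes E(C),\qquad E(C)=\operatorname{Ext}^2_C(DC,C)\cong\operatorname{Ext}^2_{C^e}(C,C^e).$$
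Cluster-tilted algebras are precisely the relation extensions of tilted algebras [ABS1]. We ask when $\widetilde C\cong\widetilde{C'}$.

### Previous results

* When both algebras are tilted, [ABS2] gives an answer in terms of local slices. The main theorem of [ABS] says that, in tree type, $\widetilde C\cong\widetilde{C'}$ if and only if $C$ and $C'$ are linked by reflections and coreflections. A related construction using 2-APR tilts appears in [BOW].
* Assem, Schiffler and Serhiyenko removed the tree hypothesis, still assuming both algebras tilted [ASS, Theorem 4.11]. They also described the quasi-tilted algebras whose relation extension is cluster-tilted of euclidean type.
* Amiot and Oppermann [AO1, AO2] treat algebras for which the whole tensor algebra $T_CE(C)$ is finite-dimensional. They obtain derived equivalences and iterated 2-APR tilts from a *graded* equivalence of these tensor algebras. Over $\mathbb C$, Pan [P] obtains graded derived equivalences from an equivalence of cluster categories.

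We start only from an ungraded isomorphism of the truncations $\widetilde C$ and $\widetilde{C'}$, and $T_CE(C)$ may be infinite-dimensional.

### New results

For a bimodule $M$ over an algebra $A$, put $M^\dagger=\operatorname{Ext}^1_{A^e}(M,A^e)$. We grade $A\ltimes M$ with $A$ in degree $0$ and $M$ in degree $1$. Algebraic cuts are recalled in §2.

**Theorem A.** *The following are equivalent.*

(a) *$\widetilde C\cong\widetilde{C'}$.*

(b) *There is a quiver with potential, with complete Jacobian algebra $\mathcal J$, and there are algebraic cuts $d,d'$ of it such that*
$$C\cong\mathcal J_{d=0},\qquad C'\cong\mathcal J_{d'=0},\qquad \mathcal J_{d\ge2}=\mathcal J_{d'\ge2}.$$

(c) *There are an algebra $A$, possibly disconnected, and $A$-bimodules $M,M'$ such that*
$$C\cong A\ltimes M,\qquad C'\cong A\ltimes M',\qquad M'\cong M^\dagger,\qquad M\cong M'^\dagger,$$
*and the graded bimodules $E(C)$ and $E(C')$ are concentrated in degrees $-1$ and $0$.*

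In particular, $\widetilde C$ determines the whole completed tensor algebra $\prod_{p\geq 0}E(C)^{\otimes p}$. Condition (c) is an analogue of Wakamatsu's criterion [W] for the isomorphism of trivial extensions $C\ltimes DC$.

Let $U$ be a set of vertices of $C$. Put $e=\sum_{x\in U}e_x$, $f=1-e$ and $E=E(C)$. Call $U$ *admissible* if
$$eCf=0,\qquad fEe=0,\qquad e(E\otimes_CE)f=0,\qquad \operatorname{Ext}^1_C(D(Cf),eC)=0. \tag{R}$$
The *reflection* of $C$ at an admissible set $U$ is
$$\sigma_UC=\begin{pmatrix}fCf&0\\ eEf&eCe\end{pmatrix}.$$
This is the matrix construction of [ABS] and [ASS], whose reflections are special cases (Remark 6.3). Its inverse is the reflection at the complement of $U$, so coreflections are not needed separately.

**Theorem B.** *Suppose that $HH^1(C)=0$, or that both $C$ and $C'$ are piecewise hereditary. Then $\widetilde C\cong\widetilde{C'}$ if and only if $C'$ is isomorphic to an iterated reflection of $C$. In that case $C$ and $C'$ are derived equivalent, and $n-1$ reflections suffice, where $n$ is the number of vertices.*

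A tilted algebra of tree type has $HH^1=0$. So even in the setting of [ABS], Theorem B removes the assumption that $C'$ is tilted. Some hypothesis is necessary, by Example 7.1.

**Theorem C.** *Let $C,C'$ be quasi-tilted, with $\widetilde C\cong\widetilde{C'}$.*

(i) *$C'$ is obtained from $C$ by at most two reflections. The intermediate algebra can be chosen quasi-tilted, and tilted if $C$ and $C'$ are tilted. The bound two is optimal, even for tilted algebras of type $\mathbb A_6$.*

(ii) *$C'$ is also obtained from $C$ by a sequence of elementary reflections, defined in §6. Conversely, every such sequence produces a quasi-tilted algebra with relation extension $\widetilde C$.*

## 2. Cuts

Paths are composed from left to right. For a bimodule $N$ over $\Lambda$, write $N^\vee=\operatorname{Hom}_{\Lambda^e}(N,\Lambda^e)$.

Let $\Lambda=kQ_\Lambda/I$ with $I$ admissible. Let $J$ be the arrow ideal, and let $S$ and $V$ be the spans of the vertices and of the arrows. There is an exact sequence of bimodules [BK]
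$$0\to I/I^2\xrightarrow{\ \delta\ }\Lambda\otimes_SV\otimes_S\Lambda\to\Lambda\otimes_S\Lambda\to\Lambda\to0, \tag{1}$$
where $\delta$ is induced by $a_1\cdots a_l\mapsto\sum_i a_1\cdots a_{i-1}\otimes a_i\otimes a_{i+1}\cdots a_l$. Thus $\operatorname{gl.dim}\Lambda\le2$ if and only if $I/I^2$ is a projective bimodule. A *minimal set of relations* is a set of elements of the spaces $e_iIe_j$ giving a basis of $I/(JI+IJ)$.

Let $Q$ be a finite quiver and $W$ a linear combination of cycles of length at least three. The complete Jacobian algebra $\mathcal J$ is the quotient of the complete path algebra by the closed ideal generated by the cyclic derivatives $\partial_aW$.

A *cut* is a degree function $d:Q_1\to\{0,1\}$ for which $W$ is homogeneous of degree $1$. The algebra $C_d=\mathcal J_{d=0}$ is presented by the arrows of degree $0$ and the relations $\partial_aW$ with $d(a)=1$. Following [HI], we call $d$ *algebraic* if $C_d$ is finite-dimensional of global dimension at most two and these relations form a minimal set.

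Let $V_{d=i}$ be the span of the arrows of degree $i$, and let a star denote formal reversal of arrows. If $C_d$ is finite-dimensional, (1) shows that $d$ is algebraic if and only if
$$\delta_d:C_d\otimes_SV_{d=1}^*\otimes_SC_d\longrightarrow C_d\otimes_SV_{d=0}\otimes_SC_d,\qquad a^*\mapsto\delta(\partial_aW), \tag{2}$$
is injective.

Every $C$ arises from an algebraic cut by Keller's construction [K]. Choose a minimal set of relations $\rho_\gamma$, add an opposite arrow $\gamma$ of degree $1$ for each, and put $W=\sum\gamma\rho_\gamma$. Dualizing (2) presents the bimodule $E(C)$ by the generators $\gamma$ and the relations $\partial_aW$ with $d(a)=0$. Hence, for every algebraic cut,
$$\mathcal J_{d=p}\cong E(C_d)^{\otimes p},\qquad \widetilde{C_d}\cong\mathcal J/\mathcal J_{d\ge2}. \tag{3}$$
This proves (b)⇒(a) in Theorem A.

## 3. Proof of Theorem A

Suppose that $C=A\ltimes M$, and put $P=M\otimes_AM$. Choose a presentation of $C$ with homogeneous arrows, and write the first map of (1) as $\delta:G\to K$. It is a map of graded projective bimodules, and $E(C)=\operatorname{coker}\delta^\vee$. A generator of $G$ of degree $j$ has a dual generator of degree $-j$. Put $\overline G=A\otimes_CG\otimes_CA$, and define $\overline K$ likewise.

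**Lemma 3.1.**

(i) *There is a minimal projective resolution of $A$-bimodules $0\to\overline G_1\to\overline K_1\to M\to0$. Moreover, $\overline G_2=P$, and $\overline G_j=0$ for $j>2$.*

(ii) *$M\otimes_AP=0$.*

(iii) *Suppose that $\delta$ is a direct sum of graded maps $G^m\to K^m$. Let $M=\bigoplus M^m$, $P=\bigoplus P^m$ and $E(C)=\bigoplus X^m$ be the induced decompositions. Then*
$$P^m=M^m\otimes_AM^m,\qquad X^m_{-2}\cong(P^m)^\vee .$$
*If $P^m=0$, then $X^m_{-1}\cong(M^m)^\dagger$.*

*Proof.* (i) Write $C=R/I$, with $R$ the graded path algebra. Then $R=T_{R_0}R_1$ and $I=I_0\oplus I_1\oplus R_{\ge2}$. From $\overline G=I/(I^2+R_1I+IR_1)$ we obtain
$$\overline G_1=I_1/(R_1I_0+I_0R_1),\qquad \overline G_2=R_2/(R_1I_1+I_1R_1)=P,$$
and $\overline G_j=0$ for $j>2$. Also $\overline K_1=R_1/(R_1I_0+I_0R_1)$, and $\delta$ induces the inclusion $\overline G_1\subseteq\overline K_1$. The quotient is $R_1/I_1=M$. The resolution is minimal because $I\subseteq J^2$.

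(ii) Since $G$ is projective, its quotient by the sub-bimodule generated by $G_{\le1}$ is $C\otimes_AP\otimes_AC$. The degree-three part of this quotient is $(M\otimes_AP)\oplus(P\otimes_AM)$. For $x,y,z\in R_1$, the equal elements $x(yz)$ and $(xy)z$ have images in different summands. Both images therefore vanish, and $M\otimes_AP=0$.

(iii) The quotient of $K$ by the sub-bimodule generated by $K_0$ and $\delta(G_1)$ is $C\otimes_AM\otimes_AC$. In degree two, $\delta$ induces the map
$$P\to C\otimes_AM\otimes_AC,\qquad x\otimes y\mapsto1\otimes x\otimes y+x\otimes y\otimes1.$$
The two terms lie in different direct summands. Every graded endomorphism $\phi$ of the complex $G\to K$ descends to these quotients. Its actions on $M$ and $P$ therefore satisfy
$$\phi_P=\phi_M\otimes1=1\otimes\phi_M.$$
Taking $\phi$ to be the projection onto the $m$th summand gives $P^m=M^m\otimes_AM^m$.

Next, $(K^m)^\vee_{-2}=0$ and $(G^m)^\vee_{-2}=(P^m)^\vee$. Finally, if $P^m=0$, then $G^m$ and $K^m$ are generated in degrees at most one. The degree $-1$ part of the dual map is then $(\overline K{}^m_1)^\vee\to(\overline G{}^m_1)^\vee$, whose cokernel is $(M^m)^\dagger$ by (i). ∎

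By (i), $N^\dagger$ is the Auslander–Bridger transpose of $N$ for every summand $N$ of $M$. It thus has no nonzero projective summand, and it has as many indecomposable summands as $N$ has nonprojective ones.

### Proof of (a)⇒(b)

**Step 1: two commuting gradings.** The algebra $B=\widetilde C\cong\widetilde{C'}$ has two gradings $d,d'$, both concentrated in degrees $0$ and $1$. They are cocharacters of the linear algebraic group $\operatorname{Aut}B$. Maximal tori are conjugate, so after transporting $d'$ by an automorphism we may assume that they commute. (Compatible gradings are assumed in [AO1], and produced by torus actions on dg models in [P].)

Write $B_{pq}$ for the part of $d$-degree $p$ and $d'$-degree $q$. Put $A=B_{00}$, $M=B_{01}$ and $M'=B_{10}$. Then $C\cong A\ltimes M$ and $C'\cong A\ltimes M'$. We apply Lemma 3.1 to both algebras, using primes for $C'$.

**Step 2: decomposing the potential.** The $C$-bimodule $B_{10}\oplus B_{11}$ is isomorphic to $E(C)$, but the isomorphism need not respect degrees. Over a finite-dimensional graded algebra, graded indecomposable modules are indecomposable, and their gradings are unique up to isomorphism and shift [GG]. Hence there are a graded decomposition $E(C)=\bigoplus_{m\in\mathbb Z}X^m$ and a bimodule isomorphism under which
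$$B_{1q}=\bigoplus_mX^m_{q-m}. \tag{4}$$

The map $G^\vee\to E(C)$ is a graded projective cover, so it is a direct sum of covers $(G^m)^\vee\to X^m$. The projective bimodule $K^\vee$ maps onto the direct sum of their kernels. It is therefore the direct sum of projective covers of these kernels and a summand mapping to zero. Dualizing, we decompose $\delta$ into maps $G^m\to K^m$, for $m\in\mathbb Z\cup\{\infty\}$, with $G^\infty=0$.

By (4), a minimal generator of $G^m$ of degree $j$ satisfies $m-j\in\{0,1\}$. Since $j\in\{0,1,2\}$, we have $G^m=0$ unless $0\le m\le3$, and $P^m=0$ unless $m\in\{2,3\}$.

Choose homogeneous relations $\rho_\gamma$ representing minimal generators of the $G^m$. Use the images in $B$ of the dual generators as the new arrows $\gamma$. This gives a presentation $B=\mathcal J/\mathcal J_{d\ge2}$ with bihomogeneous arrows and potential
$$W=\sum\gamma\rho_\gamma=W^0+W^1+W^2+W^3,$$
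where $W^m$ comes from $G^m$ and has bidegree $(1,m)$. Since $B$ is graded by $d'$, every $\partial_aW^m$ vanishes in $B$. We shall prove that $W=W^1$.

**Step 3: $W^0=0$.** Present $C'$ by the arrows of $d'$-degree zero. Let $V'$ be their span, $J'$ the arrow ideal and $I'$ the ideal of relations. Then $W^0$ is a potential on the quiver of $C'$, and every $\partial_aW^0$ belongs to $I'$.

By (1), $N=I'/I'J'$ is a projective left $C'$-module. Therefore
$$\operatorname{rad}N/\operatorname{rad}^2N\cong V'\otimes_S I'/(J'I'+I'J').$$
The identity $\sum_a a\,\partial_aW^0=\sum_a(\partial_aW^0)\,a$ shows that $\sum_a a\otimes[\partial_aW^0]=0$ in this space. Hence every $\partial_aW^0$ lies in $J'I'+I'J'$.

Suppose that a term $\gamma\rho_\gamma$ occurs in $W^0$. Then $\rho_\gamma=\partial_\gamma W^0$ has bidegree $(0,0)$. Taking components of that bidegree gives $\rho_\gamma\in JI+IJ$, contradicting minimality of the relations of $C$. Thus $G^0=0$ and $W^0=0$.

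**Step 4: $P=P'=0$.** Equation (4) and Lemma 3.1(iii), together with the same arguments for $C'$, now give
$$M'\cong(M^1)^\dagger\oplus(P^2)^\vee,\qquad M\cong(M'^1)^\dagger\oplus(P'^2)^\vee. \tag{5}$$
Let $s(N)$ count the nonprojective indecomposable summands of $N$, with multiplicity. Then
$$s(M')=s(M^1)\le s(M)=s(M'^1)\le s(M').$$
Equality holds throughout, so $L=M^2\oplus M^3$ and $L'=M'^2\oplus M'^3$ are projective. Writing $\mid$ for "is a direct summand of", we get from (5) and Lemma 3.1(iii)
$$L\mid P'^\vee,\qquad L'\mid P^\vee,\qquad P\mid L\otimes_AL,\qquad P'\mid L'\otimes_AL'.$$

The indecomposable projective bimodules are $[i,j]=Ae_i\otimes_ke_jA$. We have $[i,j]^\vee=[j,i]$, and $[i,j]\otimes_A[u,v]$ is a direct sum of copies of $[i,v]$.

Suppose that $P\ne0$. Then $L$ has a summand $[u,v]$ with $Le_u\ne0$. It follows that $[v,u]\mid P'$. Hence $[w,u]\mid L'$ for some $w$, and so $[u,w]\mid P$. But then $M\otimes_AP$ has the nonzero summand $Me_u\otimes_ke_wA$, contradicting Lemma 3.1(ii). Thus $P=0$, and symmetrically $P'=0$.

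**Step 5: conclusion.** Since $P=0$, we have $G^3=0$, and $G^2$ is generated in degree one. Since $M^2$ is projective, minimality in Lemma 3.1(i) gives $G^2=0$. Thus $W=W^1$, and $d'$ is a cut.

The relations of $\mathcal J_{d'=0}$ have $d$-degree at most one. This algebra is therefore the completed tensor algebra of $\mathcal J_{10}=M'$ over $A$. As $P'=0$, it equals $C'$.

Because $(B,d')\cong\widetilde{C'}$ as graded algebras, the number of arrows of $d'$-degree one is the size of a minimal set of relations of $C'$. So the generating relations $\partial_aW$ with $d'(a)=1$ are minimal, and $d'$ is algebraic.

Finally, $\mathcal J_{d'\ge2}\subseteq\mathcal J_{d\ge2}$, because $B$ vanishes in $d'$-degrees at least two. By (3), both ideals have codimension $\dim B$. They are equal. ∎

### Proof of (b)⇔(c)

The equality of ideals in (b) says that $\mathcal J_{pq}=0$ whenever exactly one of $p,q$ is at least two. For two algebraic cuts, the grading of $E(C_d)=\mathcal J_{d=1}$ induced by the grading $d'$ of $C_d$ is $d'-1$. Indeed, $d'(\gamma)=1-d'(\rho_\gamma)$.

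Assume (b), and put $A=\mathcal J_{00}$, $M=\mathcal J_{01}$ and $M'=\mathcal J_{10}$. The preceding remarks give the decompositions and the degree conditions in (c). Lemma 3.1(iii), applied with a single summand, gives $P=0$ and $M'=E(C)_{-1}\cong M^\dagger$. Symmetrically, $M\cong M'^\dagger$.

Assume (c). Lemma 3.1(iii) gives $P=P'=0$, so homogeneous minimal relations of $C$ and $C'$ have degree at most one. Construct $(Q,W,d)$ from such relations of $C$. Extend the grading of $C$ to a cut $d'$ by setting $d'(\gamma)=1-\deg\rho_\gamma$. Then $\mathcal J_{10}=E(C)_{-1}\cong M'$, so $\mathcal J_{d'=0}\cong C'$ as in Step 5.

We count the minimal relations of $C'$. Those of degree zero are the minimal relations of $A$, and correspond to the arrows of bidegree $(1,1)$. Those of degree one correspond to the indecomposable summands of $\overline G{}'_1$. Since $(\overline G{}'_1)^\vee$ is a projective cover of $M'^\dagger\cong M$, their number is the number of arrows of bidegree $(0,1)$. Hence $d'$ is algebraic. The degree conditions in (c) now give the required vanishing of the $\mathcal J_{pq}$. ∎

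## 4. Reflections

For $r\in\mathbb Z^{Q_0}$, put $(\nabla r)(a)=r_j-r_i$ for each arrow $a:i\to j$. Call such a function a *coboundary*.

**Lemma 4.1.** *Let $d$ be an algebraic cut, $C=C_d$ and $d'=d+\nabla1_U$. Then $U$ is admissible if and only if $d'$ is an algebraic cut and $\mathcal J_{d\ge2}=\mathcal J_{d'\ge2}$. In that case $C_{d'}=\sigma_UC$.*

*Proof.* We have $d'=d+1$ on $f\mathcal Je$, and $d'=d-1$ on $e\mathcal Jf$. The degrees agree on the other two corners. Thus $d'$ is a cut with $\mathcal J_{d\ge2}=\mathcal J_{d'\ge2}$ exactly when
$$e\mathcal J_{d=0}f=f\mathcal J_{d=1}e=e\mathcal J_{d=2}f=0.$$
These are the first three conditions of (R). Assume that they hold. Then $C_{d'}=A\ltimes M'$, where $A=eCe\times fCf$ and $M'=eEf$.

Dualize the projective resolution (1) of $C$, and multiply by $e$ on the left and $f$ on the right. The degree-zero term vanishes. What remains, in degrees one and two, is
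$$\eta:A\otimes_SV_{01}^*\otimes_SA\to A\otimes_SV_{10}\otimes_SA,\qquad a^*\mapsto\partial_aW,$$
where $V_{pq}$ is the span of the arrows of bidegree $(p,q)$. So the last condition of (R) says that $\eta$ is injective.

If $d'$ is algebraic, then $\eta$ is the injective map of Lemma 3.1(i) for $A\ltimes M'$.

Conversely, let $\delta_A$ be the bidegree $(0,0)$ part of $\delta_d$. It is the first map of a projective bimodule resolution of $A$. The map $\delta_{d'}$ is block triangular, with diagonal blocks
$$\delta_A,\qquad M'\otimes_A\delta_A,\qquad\delta_A\otimes_AM',\qquad\eta.$$
The first three are injective, because the resolution of $A$ splits as a complex of left modules and as a complex of right modules. If $\eta$ is injective, then so is $\delta_{d'}$, and $d'$ is algebraic. ∎

By (3), reflections preserve the relation extension and the bound on global dimension.

**Lemma 4.2.** *Let $d$ and $d'=d+\nabla r$ be as in Theorem A(b), with $\min r=0$. For $0\le l\le\max r$, the function $d_l=d+\nabla\min(r,l)$ is an algebraic cut. For $l\ge1$, the algebra $C_{d_l}$ is the reflection of $C_{d_{l-1}}$ at $\{x:r_x\ge l\}$. Moreover, $\max r\le n-1$.*

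*Proof.* The number $\min(r_j,l)-\min(r_i,l)$ lies between $0$ and $r_j-r_i$. Thus the $d_l$-degree of every path lies between its $d$-degree and its $d'$-degree. It follows that $d_l$ is a cut and that $\mathcal J_{d_l\ge2}=\mathcal J_{d\ge2}$. In particular, $C_{d_l}$ is finite-dimensional.

Put $\Pi=\bigoplus_p\mathcal J_{d=p}$, let $V$ be the span of all arrows, and consider
$$\Pi\otimes_SV^*\otimes_S\Pi\to\Pi\otimes_SV\otimes_S\Pi,\qquad a^*\mapsto\delta(\partial_aW).$$
For each cut $c=d_l$, give $a^*$ degree $1-c(a)$. The map is then homogeneous, all degrees are nonnegative, and its degree-zero part is $\delta_c$.

Consider a nonzero element of the kernel of $d$-degree $p$, with endpoints $i,j$. Since $d$ and $d'$ are algebraic, $p\ge1$ and $p+r_j-r_i\ge1$. Its $d_l$-degree lies between these numbers, so it is positive. Hence $\delta_{d_l}$ is injective, and Lemma 4.1 applies to consecutive cuts.

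Finally, $Q$ is connected and $|\nabla r|\le1$ on arrows, so $\max r\le n-1$. ∎

Let $\tau$ be the Auslander–Reiten translation of $D^b(C)$. Put
$$F=\tau^{-1}[1],\qquad P_x=e_xC,\qquad T_r=\bigoplus_xF^{r_x}P_x.$$
The first and last conditions of (R) say that $T_{1_U}$ is a 2-APR tilting complex. It is a tilting complex by [IO, Theorem 3.17]. Since $\operatorname{Hom}(fC,F(eC))=eEf$ and $\operatorname{Hom}(F(eC),fC)=0$, its endomorphism algebra is $\sigma_UC$.

Triangle equivalences commute with $F$. By induction, in the situation of Lemma 4.2,
$$T_{\min(r,l)}\text{ is a tilting complex with endomorphism algebra }C_{d_l}. \tag{6}$$

## 5. Proof of Theorem B

Take $d,d'$ as in Theorem A(b), and put $g=d'-d$. By §4, it remains to show that $g$ is a coboundary.

It suffices to show that $g=\nabla r$ on the quiver $Q_C$ of $C$. Indeed, every other arrow lies on a cycle of $W$ whose remaining arrows belong to $Q_C$, and $g-\nabla r$ has sum zero on that cycle.

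### The case $HH^1(C)=0$

Subtract a coboundary so that $g$ vanishes on a spanning tree of $Q_C$. Suppose that the result is nonzero on $Q_C$, and divide it by the greatest common divisor of its values there. The resulting function $h$ still grades $C$, since parallel paths have equal $h$-degrees exactly when they have equal $g$-degrees.

The derivation $a\mapsto h(a)a$ is inner. Working modulo $\operatorname{rad}^2C$, we find scalars $z_i$ such that $h(a)=z_i-z_j$ in $k$ for every arrow $a:i\to j$. Since $h$ vanishes on the spanning tree, all the $z_i$ are equal. So every value of $h$ vanishes in $k$, although their greatest common divisor is $1$. This is a contradiction.

### The piecewise hereditary case

By Happel's theorem [H2], each of $C,C'$ is derived equivalent to a hereditary algebra or to a canonical algebra with at least three arms, all of length at least two.

Such a canonical algebra has $HH^1=0$. A derivation vanishing on the vertices multiplies each arrow by a scalar. The relations force the sums of these scalars along the arms to agree, so the derivation is inner. Since $HH^1$ is a derived invariant, the preceding case and symmetry allow us to assume that both $C$ and $C'$ are derived equivalent to hereditary algebras.

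We use the following facts. The object $C$ is cluster-tilting in the cluster category $\mathcal C=D^b(C)/F$ [BFPPT]. Its endomorphism algebra is the finite-dimensional algebra $T_CE(C)=\mathcal J$ [Am]. The functor
$$\Phi(Y)=\bigoplus_{p\in\mathbb Z}H^0(F^pY)$$
induces an equivalence $\mathcal C/(C[1])\simeq\operatorname{mod}\mathcal J$ [BMR].

Consequently every finite-dimensional $\mathcal J$-module is gradable for $d$. By symmetry, it is also gradable for $d'$. For $\lambda\in k^\times$, let $\theta_\lambda$ be the automorphism $a\mapsto\lambda^{g(a)}a$ of $\mathcal J$. Twisting by $\theta_\lambda$ thus fixes every such module up to isomorphism.

**Claim.** *Twisting by $\theta=\theta_\lambda$ fixes every object of $D^b(C)$ up to isomorphism.*

Let $\Theta$ be the dual of the projective resolution (1) of $C$, shifted by $[2]$, so that $F=-\otimes_C\Theta$. The grading $g$ of $C$ grades the dg algebra $T_C\Theta$. Since $W$ has $g$-degree zero, the induced grading on $H^0(T_C\Theta)=\mathcal J$ is again $g$. For large $N$ we have $\Phi(Y)\cong H^0(F^{-N}Y\otimes_CT_C\Theta)$. Hence
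$$\Phi(Y^\theta)\cong\Phi(Y)^\theta\cong\Phi(Y).$$

Let $Y$ be indecomposable. If $\Phi(Y)=0$, then $Y\cong F^pP_x[1]$ for some $p$ and $x$, and this object is fixed. Otherwise $Y^\theta\cong F^pY$ for some $p$. Iterating, all the objects $F^{mp}Y$ with $m\geq0$ have cohomology in the same degrees as $Y$. As $C$ is derived equivalent to a hereditary algebra, this forces $p=0$. The claim follows.

Choose a two-sided tilting complex between $C$ and a basic hereditary algebra $H$. Conjugation by it is an isomorphism of algebraic groups $\operatorname{Out}^0(C)\cong\operatorname{Out}^0(H)$ [HS, Y]. By the claim, the images of the $\theta_\lambda$ form a torus fixing every $H$-module up to isomorphism.

This torus lies in the image of a maximal torus of $\operatorname{Aut}H$. Choose primitive idempotents fixed by the latter, and arrows which are eigenvectors for it. In the resulting presentation $H=k\Delta$, it acts by rescaling arrows.

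Consider the representation of $\Delta$ with $k$ at every vertex and the identity on every arrow. A rescaling which fixes it up to isomorphism multiplies each arrow $i\to j$ by $u_i/u_j$, for some scalars $u_i$. Such a rescaling is inner.

Therefore every $\theta_\lambda$ is inner on $C$. Working modulo $\operatorname{rad}^2C$, we find that the signed sum $g(w)$ along any closed walk $w$ in $Q_C$ satisfies $\lambda^{g(w)}=1$ for every $\lambda$. Hence $g(w)=0$, and $g$ is a coboundary on $Q_C$. ∎

## 6. Quasi-tilted algebras

We may assume $C\ne k$. Write $X\leadsto Y$ if there is a path, possibly of length zero, of nonzero morphisms between indecomposable objects of $D^b(C)$. Auslander–Reiten triangles give $X\leadsto\tau^{-1}X\leadsto X[1]\leadsto FX$. The following criterion is due to Chen and Ringel [CR].

**Lemma 6.1.** *The algebra $C$ is quasi-tilted if and only if there is no path $P_x[1]\leadsto P_y$.*

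*Proof.* For a hereditary category $\mathcal H$, no path in $D^b(\mathcal H)$ leads from $\mathcal H[1]$ to $\mathcal H$. If $C$ is not quasi-tilted, some indecomposable module $N$ has both projective and injective dimension two [HRS]. So $\operatorname{Ext}^2(N,P_x)\ne0$ and $\operatorname{Ext}^2(D(Ce_y),N)\ne0$ for some $x,y$. Serre duality gives a path $P_x[1]\to\tau N\leadsto\tau^{-2}N\to P_y$. ∎

Let $C$ be quasi-tilted. Call $U$ *closed* if $x\in U$ and $P_y\leadsto\tau^{-1}P_x$ imply $y\in U$. An *elementary reflection* is a reflection at a minimal nonempty closed set. It is always defined, by the next lemma.

**Lemma 6.2.** *Every closed set $U$ is admissible, and $\sigma_UC$ is quasi-tilted.*

*Proof.* Let $x\in U$ and $y\notin U$. The four conditions of (R) require the vanishing of, respectively,
$$\operatorname{Hom}(P_y,P_x),\quad\operatorname{Hom}(P_x,FP_y),\quad\operatorname{Hom}(P_y,F^2P_x),\quad\operatorname{Hom}(P_y,\tau^{-1}P_x).$$
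The second space is dual to $\operatorname{Hom}(\tau^{-1}P_y,\tau P_x)$. So the first, second and fourth vanish because $U$ is closed. The third is dual to $\operatorname{Hom}(\tau^{-2}P_x[1],\tau P_y)$, and vanishes by Lemma 6.1.

Put $u=1_U$, and suppose that $F^{u_i}P_i[1]\leadsto F^{u_j}P_j$. If $u_i\ge u_j$, then $P_i[1]\leadsto P_j$. Otherwise $i\notin U$, $j\in U$ and $P_i\leadsto\tau^{-1}P_j$. Both are impossible, so $\operatorname{End}T_u$ is quasi-tilted by Lemma 6.1. ∎

### Proof of Theorem C

By §5 and (6), $C'\cong\operatorname{End}T_r$ for a tilting complex $T_r$, with $r$ as in Lemma 4.2. By Lemma 6.1,
$$\text{there is no path }F^{r_y}P_y[1]\leadsto F^{r_x}P_x. \tag{7}$$

**Part (ii).** The set $\{x:r_x>0\}$ is closed. Otherwise there would be a path $P_y[1]\leadsto FP_x\leadsto F^{r_x}P_x$ with $r_y=0$, contrary to (7). If $r\ne0$, choose a minimal nonempty closed subset $U$ of this set. Replace $C$ by $\sigma_UC$ and $r$ by $r-1_U$, and induct on $\sum r_x$. The converse follows from Lemmas 4.1 and 6.2.

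**Part (i): the bound.** By Lemma 4.2, it suffices to show that $r_x-r_y\le2$ for all $x,y$. A quasi-tilted algebra is tilted or is derived equivalent to a weighted projective line $\mathbb X$ [H2].

Suppose first that $C$ is tilted, so that all $P_x$ lie in $\operatorname{mod}H$ for a connected hereditary algebra $H$. Choose a sincere indecomposable $H$-module $Z$. For suitable indecomposable injective $H$-modules $I,I'$, there is a path
$$P_y\to I\leadsto\tau^{-1}I\to Z[1]\to I'[1]\leadsto\tau^{-1}I'[1]\to P_x[2].$$
Here we use that $\tau^{-1}I$ is the shift by $[1]$ of the corresponding projective. It follows that $P_y[1]\leadsto F^mP_x$ for every $m\ge3$. By (7), $r_x-r_y\le2$.

Now suppose that $D^b(C)\simeq D^b(\operatorname{coh}\mathbb X)$, and let $X,Y$ be indecomposable sheaves. Choose a simple quotient $Z$ of $Y$, a line bundle $L$ with $\operatorname{Hom}(L,X)\ne0$, and a line bundle $L'\subseteq L$ mapping onto $\tau Z$. Serre duality gives a path
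$$Y\to Z\to L'[1]\to L[1]\to X[1].$$
Write $P_x\in(\operatorname{coh}\mathbb X)[p_x]$. Lemma 6.1 now gives $|p_x-p_y|\le1$. Likewise, (7) gives $|(p_x+r_x)-(p_y+r_y)|\le1$. Again $r_x-r_y\le2$.

**Part (i): the intermediate algebra.** This algebra is $\operatorname{End}T_u$, where $u=\min(r,1)$. Suppose that $F^{u_y}P_y[1]\leadsto F^{u_x}P_x$. If $u_y=r_y$, extending the path to $F^{r_x}P_x$ contradicts (7). If $u_y=1$, extending it to $FP_x$ contradicts Lemma 6.1 for $C$. Hence $\operatorname{End}T_u$ is quasi-tilted.

Suppose that $C$ and $C'$ are tilted. We use the following description from [H1]. A section $\Sigma$ of a transjective component is the set of indecomposable projectives of a hereditary algebra derived equivalent to $C$. The indecomposable modules of that algebra are the successors of $\Sigma$ which are not successors of $\Sigma[1]$.

Choose sections $\Sigma,\Sigma'$ for which $FC$ and $T_r$, respectively, are modules. If they lie in different components, let $\Sigma''$ be the earlier section. Otherwise form a section $\Sigma''$ by taking the earlier of their two objects in each $\tau$-orbit. In either case, the successors of $\Sigma''$ are the successors of $\Sigma\cup\Sigma'$.

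Each indecomposable summand of $T_u$ is a summand of $FC$ or of $T_r$, so it is a successor of $\Sigma''$. It also precedes both a summand of $FC$ and a summand of $T_r$, so it is not a successor of $\Sigma''[1]$. Thus the tilting complex $T_u$ is a module over a hereditary algebra, and $\operatorname{End}T_u$ is tilted.

Optimality is shown in Example 7.2. ∎

**Remark 6.3.** The reflections of [ASS], which include those of [ABS], are reflections at closed sets. They use a complete slice $\Sigma$ with injective sources and a subset $\mathcal G\subseteq\Sigma$ closed under predecessors in $\Sigma$. If $L\in\mathcal G$ has an injective successor in $\mathcal G$, possibly itself, then its immediate successors in $\Sigma$ also belong to $\mathcal G$. The reflected set is $U=\{y:I_y\in\mathcal G\}$, where $I_y=D(Ce_y)$.

After applying the Serre functor, it suffices to show that $I_y\leadsto\tau^{-1}L$ implies $I_y\in\mathcal G$, for every such $L$. The path lies in $\Sigma\cup\tau^{-1}\Sigma$, so we may take its maps irreducible. It has positive length: $L$ receives a nonzero map from an injective source $I_z$, whereas $\operatorname{Hom}(I_z,\tau I_y)=0$. Let $N\to\tau^{-1}L$ be its last arrow. If $N\in\Sigma$, then $N\in\mathcal G$, and hence $I_y\in\mathcal G$. Otherwise $\tau N\to L$ is an arrow of $\mathcal G$, and we replace $L$ by $\tau N$ and induct on the length of the path.

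## 7. Sharpness

**Example 7.1: Theorem B needs a hypothesis, even when $C$ is tilted.** Take arrows $\alpha:3\to2$, $\beta,\gamma:2\to1$ and $\varepsilon:1\to3$, with $W=\alpha\beta\varepsilon$. The relations of $\mathcal J$ are $\alpha\beta=\beta\varepsilon=\varepsilon\alpha=0$.

Let $d$ and $d'$ be the cuts supported on $\varepsilon$ and on $\beta$, respectively. Each gives a finite-dimensional algebra with a single zero relation which does not overlap itself, so both cuts are algebraic. No nonzero path contains $\varepsilon$ twice or $\beta$ twice. Hence $\widetilde{C_d}\cong\mathcal J\cong\widetilde{C_{d'}}$.

The algebra $C_d$ is tilted of type $\widetilde{\mathbb A}_2$ [ABS, §4.2]. Over $C_{d'}$, the cycle $\alpha\gamma\varepsilon$ gives $\dim\operatorname{End}P_3=2$. But indecomposable rigid objects in the derived category of a hereditary algebra have endomorphism algebra $k$. So the two algebras are not derived equivalent, and are not linked by reflections.

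**Example 7.2: two reflections can be necessary.** Let $Q$ consist of the triangles $1\to4\to3\to1$ and $2\to5\to3\to2$, together with an arrow $6\to1$. Let $W$ be the sum of the triangles. Take the cuts
$$d=\{3\to1,\ 2\to5\},\qquad d'=\{1\to4,\ 3\to2\}.$$
Both cut algebras are gentle tree algebras with two zero relations, and no reduced walk contains both relations. A gentle tree algebra with this property is tilted of type $\mathbb A$ [As], here $\mathbb A_6$. Both algebras have relation extension $\mathcal J$.

We have $d'-d=\nabla r$ with $(r_1,\dots,r_6)=(0,2,1,1,1,0)$. An isomorphism $C_{d'}\cong\sigma_UC_d$ would induce an isomorphism of graded quivers $(Q,d')\cong(Q,d+\nabla1_U)$. The quiver $Q$ has no nontrivial automorphism, so $r-1_U$ would be constant. This is impossible, because $r$ takes three values.
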